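# Inverse Optimization with Noisy Data and Unknown Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to learn a convex program from noisy observations of its solutions when both its objective and its constraints are unknown. The general consistent method for this problem, due to Aswani, Shen and Siddiq, takes time exponential in the number of unknown parameters. We show that the cost depends on the size of each objective term and constraint, and only polynomially on their number. If each involves at most $r$ parameters, for fixed $r$, then suboptimality and infeasibility can be reduced at rate $n^{-1/2}$ in polynomial time. If each is a completely unknown Lipschitz function of at most $r$ variables, then the rate $n^{-1/(r+1)}$ is attainable in polynomial time without any parametric model. Both rates are minimax optimal up to logarithms. For dense linear constraints we give a polynomial-time approximation scheme whose dependence on the accuracy $\epsilon$ is $\exp(\tilde O(\epsilon^{-1/2}))$. The exponent $1/2$ is optimal under a standard hypothesis on learning parity with noise. The results hold for every input distribution and for mean-zero noise of finite variance. Our algorithms return predictors rather than parameter vectors, and we show that the latter task is NP-hard even with one parameter per constraint.

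## 1. Introduction

An observer of a decision-maker seldom knows all the limits under which the decisions were made. A market operator, for instance, may record the output of hundreds of generators without knowing their costs, capacities or ramping limits. The records contain measurement error, and each unknown limit can affect every recorded quantity. The operator would like to predict the response to new conditions, and the prediction should be nearly feasible and nearly optimal for the hidden problem.

### 1.1. Overview

Aswani et al. (2018) gave this question a statistical formulation. They allow unknown parameters in both the objective and the constraints, and prove that least squares is consistent but NP-hard. Their first algorithm searches a grid of the whole parameter space. Their second runs in polynomial time, but needs known constraints and a strictly convex objective that is affine in the parameters. Its denoising step has the error bound $n^{-1/(18m)}$ for $m$ inputs. This leaves open whether noisy decisions can be learned efficiently when many constraints are unknown.

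We answer this question for three classes of convex programs. Call each summand of the objective and each constraint function a *term*. Our error measure, the *gap*, bounds both suboptimality and infeasibility. Polynomial factors in the number of terms and in scale constants are omitted below.

| Knowledge of each term | Expected gap | Time | Lower bound |
|---|---|---|---|
| Known up to $r$ parameters | $\tilde O(n^{-1/2})$ | $n^{r/2+2}$ | gap $n^{-1/2}$ |
| Unknown function of $r$ unspecified variables | $\tilde O(n^{-1/(r+1)})$ | $\tilde O(n^2(\text{dimension})^{r+1})$ | gap $n^{-1/(r+1)}$ |
| Linear in arbitrarily many parameters, $q$ constraints | $\epsilon$ | $(q/\epsilon)^{O(1/\sqrt\epsilon)}$ | time $\exp(\epsilon^{-1/2+o(1)})$, conditionally |

Section 2 sets up the problem and explains why two natural approaches fail. Section 3 reduces it to a learning problem that is additive over the terms. Section 4 gives the algorithms, and Section 5 gives the lower bounds.

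### 1.2. Literature Review

Most work assumes that the constraints are known. For exact observations this includes Ahuja and Orlin (2001) and Bärmann et al. (2017), and the recent sharp bounds of Fatemi et al. (2026), Sakaue (2026) and Gupta et al. (2026). For noisy observations, Keshavarz et al. (2011), Bertsimas et al. (2015) and Mohajerin Esfahani et al. (2018) minimize violations of optimality conditions at the observed points. Aswani et al. (2018) show that the first two methods are inconsistent. Li et al. (2025) obtain guarantees from a Fenchel–Young loss, again with known constraints.

Less is known about unknown constraints. Chan and Kaw (2020) and Ghobadi and Mahmoudzadeh (2021) construct constraints that rationalize given points, and Jabbari et al. (2016) prove mistake bounds without noise. Dong et al. (2018) allow noise, but solve a bilevel problem at each update. Tan et al. (2020) and Ren et al. (2025) use local optimization, and the latter also give a convex formulation for scaling and translating a known set. We know of no earlier polynomial-time consistent method for any of our three classes.

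Several of our tools come from learning theory. Algorithm 1 is the reduction from online learning to multicalibration of Farina and Perdomo (2026), followed by averaging. That reduction builds on Vovk et al. (2005), Foster and Hart (2021), Noarov et al. (2023) and Zhang et al. (2025). Deducing good performance from uncorrelated residuals is also the idea behind Abbeel and Ng (2004), Kakade et al. (2011) and Gopalan et al. (2022). Chebyshev polynomials were combined with kernels to learn intersections of halfspaces by Klivans and Servedio (2008); see also Goel and Klivans (2019) and, for recent tight bounds on that classification problem, Patel and Vempala (2026). Theorem 4 adapts the quadratic encoding used by Klivans and Sherstov (2009).

### 1.3. Contributions

Our main contribution is to show that unknown constraints can be learned from noisy decisions at a cost that adds over the terms (Theorems 1 and 2). The solution map couples all the terms, but a subgradient of the exact penalty function does not. Testing residuals against such subgradients, evaluated at the *predicted* decision, suffices for near-feasibility and near-optimality. In Theorem 2 this removes both the parametric model and the curse of dimensionality. The optimal exponent there comes from a multiscale bound on convex functions.

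Our second contribution is to identify the exponent of $1/\epsilon$ that governs the complexity of dense linear constraints (Theorems 3 and 4).

### 1.4. Notation

The norm $\|\cdot\|$ is Euclidean, $\Pi$ denotes Euclidean projection, and $t_+=\max\{t,0\}$. All maps are assumed measurable. Expectations involving a predictor are over the training data and an independent input $u$. Running times count real arithmetic operations, projections onto known sets, and evaluations of known functions and their subgradients.

## 2. Challenges with Unknown Constraints

### 2.1. Model for Forward Problem

Given an input $u$, the decision-maker faces

$$\mathsf{FOP}:\qquad V(u)=\min_{x\in X(u)}\Big\{f(x,u)=\sum_{k=1}^K f_k(x,u)\ \Big|\ g_j(x,u)\le 0,\ j=1,\dots,q\Big\}.$$

The set $X(u)$ collects the known constraints. The terms $f_k$ and $g_j$ are unknown. Two assumptions hold throughout the paper.

**A1.** $X(u)\subseteq[0,1]^d$ is nonempty, closed and convex. Each term is convex and continuous in $x\in[0,1]^d$.

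**A2.** The data $(u_t,y_t)$, $t=1,\dots,n$, are independent copies of $(u,y)$. The mean decision $\xi(u)=\mathbb E[y\mid u]$ lies in $X(u)$, and $w=y-\xi(u)$ satisfies $\mathbb E\|w\|_\infty^2\le\sigma^2$.

The noise may depend on $u$, and its law is unknown. We say that the model is well specified when the following holds.

**WS.** Almost surely, $\xi(u)$ is an optimal solution of $\mathsf{FOP}$.

### 2.2. Model for Inverse Optimization Problem

We seek a predictor $\hat x_n(u)\in X(u)$. To put suboptimality and infeasibility on one scale, we use a Lagrange multiplier, meaning a vector $\lambda(u)\ge0$ with $f+\lambda^\top g\ge V$ on $X(u)$. We use one of two regularity conditions.

**R1.** Almost surely there is a multiplier with $\max_j\lambda_j(u)\le\Lambda$.

**R2.** Almost surely there is a multiplier with $\sum_j\lambda_j(u)\le\Lambda$.

Both follow, for some $\Lambda$, from a uniform Slater condition and a bounded objective. Define

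$$v_1=\Lambda\sum_j(g_j)_+,\qquad v_2=\Lambda\max_j(g_j)_+,\qquad \Delta_i(x,u)=f(x,u)-V(u)+2v_i(x,u).$$

We call $\Delta_i$ the *gap*.

**Lemma 1.** *Suppose WS and R$i$ hold, where $i\in\{1,2\}$. For $x\in X(u)$, the gap $\Delta_i$ is at least each of $|f-V|$, $v_i$ and $\sum_j\lambda_j|g_j|$. If $f$ is $\mu$-strongly convex in $x$, then also $\Delta_i\ge\frac\mu2\|x-\xi(u)\|^2$.*

*Proof.* We have $\lambda^\top g_+\le v_i$ and $f-V\ge\lambda^\top(-g)_+-\lambda^\top g_+$. Hence $\Delta_i\ge\lambda^\top(-g)_++v_i$, which gives the second and third bounds. The first follows from $f-V\le\Delta_i$ and $V-f\le v_i$. Finally, $\Delta_i\ge f+\lambda^\top g-V$, and the right side attains its minimum $0$ over $X(u)$ at $\xi(u)$. Strong convexity gives the last bound. ∎

We consider three kinds of prior knowledge.

**M1 (few parameters per term).** Each term is a known function $\varphi(x,u,\theta)$ of at most $r$ specified coordinates of an unknown $\theta\in[0,1]^p$. It is $L$-Lipschitz in $\theta$ for $\|\cdot\|_\infty$. For every $\theta$ it is convex in $x$, with an available subgradient $\partial\varphi$ satisfying $\|\partial\varphi\|_1\le G$.

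**M2 (few variables per term).** The input lies in $[0,1]^m$, where $m\geq1$. Each term is $G$-Lipschitz on $[0,1]^{d+m}$ for $\|\cdot\|_\infty$ and depends on at most $r$ coordinates of $(x,u)$, where $1\le r\le d+m$. Neither the functions nor their coordinates are known.

**M3 (dense terms).** We have $f=\theta_0^\top\psi_0(x,u)$ and $g_j=\theta_j^\top\psi_j(x,u)$, with unknown $\theta_j\in\mathbb R^p$ and $\|\theta_j\|\le1$. The known maps $\psi_j$ satisfy $\|\psi_j\|\le1$, and their Jacobians $J_j$ in $x$ have operator norm at most $1$.

In M1, terms may share parameters and may depend on them nonlinearly. A network with an unknown cost and capacity on each arc has $r=1$. The class M3 contains linear programs whose whole constraint matrix is unknown.

### 2.3. NP-Hardness of Parameter Estimation

The usual approach estimates $\theta$ and then solves $\mathsf{FOP}$. This is intractable even when the model is correct. The argument is in the style of Pitt and Valiant (1988).

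**Proposition 1.** *Consider M1 with $r=d=G=L=\Lambda=1$, a known strongly convex objective, WS, R1 and no noise. Let $S(u,\theta)$ denote the solution of $\mathsf{FOP}$. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm returns $\hat\theta$ with $\mathbb E(S(u,\hat\theta)-\xi(u))^2\le1/320$ on all such instances.*

*Proof.* Take a satisfiable 3-CNF formula on $p$ variables, and let $u$ be a uniformly random clause. Minimize $\frac12(x-1)^2$ over $[0,1]$ subject to $x\le(1+c_j)/2$ for $j=1,\dots,p$. Here $c_j=1-\theta_j$ if variable $j$ appears positively in $u$, $c_j=\theta_j$ if it appears negatively, and $c_j=1$ otherwise.

A satisfying assignment gives $\xi\equiv1/2$, so the data can be generated without knowing one. Round $\hat\theta$ at $1/2$. Every clause violated by the rounded assignment has $S(u,\hat\theta)\ge3/4$, and hence squared error at least $1/16$. By Markov's inequality, with probability at least $1/2$ the rounded assignment violates at most $1/10$ of the clauses. It is NP-hard to satisfy a fraction $7/8+\delta$ of the clauses of a satisfiable formula, for any fixed $\delta>0$ (Håstad 2001). ∎

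**Remark 1.** Regressing each coordinate of $y$ on $u$ separately also fails. Let $u,\theta\in\{0,1\}^d$, take a zero objective, and impose $x_i=x_{i-1}+\theta_iu_i(1-2x_{i-1})$ with $x_0=0$. Each constraint is linear in $x$, with one parameter and three variables. Yet $\xi_d(u)$ is the parity of $\theta^\top u$, so predicting it from $y_d$ alone is the problem of learning parity with noise. Theorems 1 and 2 predict it in polynomial time by using all coordinates together.

## 3. Consistent Prediction for the Inverse Optimization Problem

### 3.1. Subgradient-Based Reduction

We use two standard regret bounds. Their deterministic forms hold for arbitrary sequences.

**Gradient ascent** (Zinkevich 2003). Let $\mathcal C$ be a closed convex subset of a Hilbert space, and let $\beta_1\in\mathcal C$ and $\beta_{t+1}=\Pi_{\mathcal C}(\beta_t+\eta\gamma_t)$. For every $\beta\in\mathcal C$,

$$\sum_{t\le n}\langle\gamma_t,\beta-\beta_t\rangle\le\frac{\|\beta-\beta_1\|^2}{2\eta}+\frac\eta2\sum_{t\le n}\|\gamma_t\|^2.\tag{1}$$

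If $\|\beta-\beta_1\|\le A$ and $\mathbb E\|\gamma_t\|^2\le H^2$, then $\eta=A/(H\sqrt n)$ bounds the expectation by $AH\sqrt n$.

**Exponential weights** (Cesa-Bianchi and Lugosi 2006, Chapter 2). On at most $Z$ items, let $\omega_t(i)\propto\exp(\eta\sum_{s<t}\gamma_s(i))$. For every item $i$,

$$\sum_{t\le n}\big(\gamma_t(i)-\langle\omega_t,\gamma_t\rangle\big)\le\frac{\ln Z}\eta+\frac\eta2\sum_{t\le n}\|\gamma_t\|_\infty^2.\tag{2}$$

If $\mathbb E\|\gamma_t\|_\infty^2\le H^2$, then $\eta=\sqrt{2\ln Z/(nH^2)}$ bounds the expectation by $H\sqrt{2n\ln Z}$. We always use these step sizes.

A *field* is a bounded map $F(x,u)\in\mathbb R^d$. Suppose $\|F\|\le B$, and fix an integer $N$. Let $\nu(F,u)$ be the uniform distribution on the points $x^1,\dots,x^N$ given by

$$x^1=\Pi_{X(u)}(0),\qquad x^{s+1}=\Pi_{X(u)}\Big(x^s-\tfrac{\sqrt d}{B\sqrt N}F(x^s,u)\Big).$$

Since $X(u)$ has diameter at most $\sqrt d$, inequality (1) gives

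$$\mathbb E_{x\sim\nu(F,u)}\,F(x,u)^\top(x-x')\le B\sqrt{d/N}\qquad\text{for all }x'\in X(u).\tag{3}$$

This requires neither continuity nor monotonicity of $F$.

> **Algorithm 1.** For $t=1,\dots,n$:
> 1. An online learner chooses a field $F_t$ with $\|F_t\|\le B$, using only the first $t-1$ observations.
> 2. Compute $\nu_t=\nu(F_t,u_t)$.
> 3. Give the learner the linear score $h_t(F)=\mathbb E_{x\sim\nu_t}F(x,u_t)^\top(x-y_t)$, which it tries to maximize.
>
> Return the predictor $\hat x_n(u)=\frac1n\sum_{t=1}^n\mathbb E_{x\sim\nu(F_t,u)}[x]$.

**Proposition 2.** *Let $P(x,u)$ be convex in $x$. Let $F^*$ be a fixed field such that, almost surely,*

$$F^*(x,u)^\top(x-\xi(u))\ge P(x,u)-P(\xi(u),u)-\alpha\qquad\text{for all }x\in X(u).\tag{4}$$

*If $\mathbb E\sum_t(h_t(F^*)-h_t(F_t))\le R$, then*

$$\mathbb E\big[P(\hat x_n(u),u)-P(\xi(u),u)\big]\le R/n+B\sqrt{d/N}+\alpha.$$

*Proof.* Condition on $u_t$ and the earlier observations. This determines $F_t$ and $\nu_t$, and $y_t$ has conditional mean $\xi(u_t)$. We may therefore replace $y_t$ by $\xi(u_t)$ in $\mathbb Eh_t(F_t)$ and in $\mathbb Eh_t(F^*)$. By (3), $\mathbb Eh_t(F_t)\le B\sqrt{d/N}$. By (4),

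$$\mathbb Eh_t(F^*)\ge\mathbb E\big[\mathbb E_{x\sim\nu_t}P(x,u_t)-P(\xi(u_t),u_t)\big]-\alpha.$$

Because $u_t$ is independent of $F_t$, it can be replaced on the right by a fresh input $u$. Average over $t$, use the regret bound, and apply Jensen's inequality to $P(\cdot,u)$. ∎

The score is linear in $y_t$, so noise causes no bias. It is also linear in $F$, so a sum of terms can be handled one term at a time. For M1 and M2 we take $P$ to be the exact penalty function

$$P_\rho=f+\rho\sum_j(g_j)_+=\sum_{i=1}^{K+q}c_i\varphi_i.$$

Here the $\varphi_i$ are the functions $f_k$, with $c_i=1$, and the functions $(g_j)_+$, with $c_i=\rho$. Under WS,

$$P_{2\Lambda}(x,u)-P_{2\Lambda}(\xi(u),u)=\Delta_1(x,u).\tag{5}$$

### 3.2. Statistical Consistency

The excess squared risk of a predictor is

$$\mathcal E_n=\mathbb E\|y-\hat x_n(u)\|^2-\mathbb E\|w\|^2=\mathbb E\|\hat x_n(u)-\xi(u)\|^2.$$

Risk consistency means $\mathcal E_n\to0$. The next result shows that it follows from a vanishing gap. The result also recovers unknown capacities.

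**Proposition 3.** *Suppose WS and R$i$ hold, and $\mathbb E\Delta_i(\hat x_n(u),u)\le\epsilon_n$ with $\epsilon_n>0$.*

*(a) If $f$ is $\mu$-strongly convex, then $\mathcal E_n\le2\epsilon_n/\mu$.*

*(b) If $\mathsf{FOP}$ has a unique solution almost surely and $\epsilon_n\to0$, then $\mathcal E_n\to0$.*

*(c) Consider the constraints of the form $g_j=a_j(x,u)-b_j$ with $a_j$ known. Draw $n$ fresh inputs, write $\widehat{\mathbb E}$ for their empirical mean, and let*

$$\hat b_j=\min\big\{b:\Lambda\,\widehat{\mathbb E}\,(a_j(\hat x_n(u),u)-b)_+\le\epsilon_n/\delta\big\}.$$

*With probability at least $1-\delta$, all such $j$ satisfy $0\le b_j-\hat b_j\le2\epsilon_n/(\delta\,\widehat{\mathbb E}\lambda_j)$.*

*Proof.* Part (a) is Lemma 1.

For (b), fix $\delta>0$ and let $z(u)$ be the minimum of $\Delta_i(x,u)$ over $x\in X(u)$ with $\|x-\xi(u)\|\ge\delta$, or $+\infty$ if there is no such $x$. Compactness, uniqueness and Lemma 1 give $z(u)>0$. For every $\eta>0$,

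$$\mathcal E_n\le\delta^2+d\big(\mathbb P(z(u)<\eta)+\epsilon_n/\eta\big).$$

Let $n\to\infty$, then $\eta\to0$, and then $\delta\to0$.

For (c), put $\eta=\epsilon_n/\delta$. With probability at least $1-\delta$ we have $\widehat{\mathbb E}\Delta_i\le\eta$. On this event, Lemma 1 gives $\Lambda\widehat{\mathbb E}(g_j)_+\le\eta$, so $\hat b_j\le b_j$. It also gives $\widehat{\mathbb E}\lambda_jg_j\ge-\eta$, so

$$\eta\ge\widehat{\mathbb E}\lambda_j(a_j-\hat b_j)\ge-\eta+(b_j-\hat b_j)\widehat{\mathbb E}\lambda_j.\qquad∎$$

Thus every capacity with a positive mean shadow price is estimated at the same rate as the gap.

## 4. Algorithms for the Inverse Optimization Problem

It remains to supply the online learner in Algorithm 1. We give one for each class.

### 4.1. Termwise Enumeration Algorithm

Under M1 we use a separate grid for each term, and never require different terms to agree on a shared parameter. Let $M=\lceil\sqrt n\rceil$. Let $\mathcal T_i$ be the set of centers of the cubes of side $1/M$ in the parameter space of $\varphi_i$, so $|\mathcal T_i|\le M^r$. As the subgradient of $(g_j)_+$, use $\partial g_j$ where $g_j>0$ and $0$ elsewhere.

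> **Algorithm 2.** For each $i$, run exponential weights $\omega_{t,i}$ on $\mathcal T_i$, giving $\tau$ the score $h_t(\partial\varphi_i(\cdot,\cdot,\tau))$. Run Algorithm 1 with $N=dn$ and
> $$F_t=\sum_ic_i\sum_{\tau\in\mathcal T_i}\omega_{t,i}(\tau)\,\partial\varphi_i(\cdot,\cdot,\tau).$$

**Theorem 1.** *Suppose M1 holds. Let $n\ge2$, $\rho>0$ and $W=K+\rho q$. For every $\theta\in[0,1]^p$, with $P_\rho$ formed at $\theta$, Algorithm 2 satisfies*

$$\mathbb E\big[P_\rho(\hat x_n(u),u)-P_\rho(\xi(u),u)\big]\le\frac{W\big(G(1+\sigma)\sqrt{2r\ln n}+G+L\big)}{\sqrt n}.$$

*Under WS and R1, taking $\rho=2\Lambda$ makes this a bound on the expected gap $\Delta_1$. Training and each prediction use $O((K+q)\,d\,n^2\lceil\sqrt n\rceil^r)$ subgradient evaluations.*

*Proof.* We may take $B=WG$. Every score has absolute value at most $G(1+\|w_t\|_\infty)$, because $x$ and $\xi(u_t)$ lie in $[0,1]^d$.

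Let $\tau_i\in\mathcal T_i$ be a grid point nearest to the relevant coordinates of $\theta$, and put $F^*=\sum_ic_i\,\partial\varphi_i(\cdot,\cdot,\tau_i)$. Apply (2) to each $i$, using $\ln|\mathcal T_i|\le r\ln n$, and sum with weights $c_i$. This gives $R=WG(1+\sigma)\sqrt{2nr\ln n}$.

By convexity and Lipschitz continuity in the parameter,

$$\partial\varphi_i(x,u,\tau_i)^\top(x-\xi)\ge\varphi_i(x,u,\tau_i)-\varphi_i(\xi,u,\tau_i)\ge\varphi_i(x,u,\theta)-\varphi_i(\xi,u,\theta)-L/M.$$

So (4) holds with $\alpha=WL/\sqrt n$. Proposition 2 gives the bound, and (5) gives the statement about the gap. Finally, the algorithm visits $nN$ points and evaluates at most $(K+q)M^r$ subgradients at each. ∎

The total number of parameters $p$ appears in neither the error bound nor the exponent. The first assertion also does not use WS: the predictor does as well as the mean decision under every candidate program. In particular, suppose the decision-maker acts feasibly but is $\delta$-suboptimal on average. Jensen's inequality then shows that the bound on the gap increases by at most $\delta$.

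### 4.2. Nonparametric Algorithm

Under M2 there is no model to discretize, so we represent subgradients directly. Let $M=2^{\ell-1}$ be the largest power of two that is at most $n^{1/(r+1)}$. Let $\mathcal I$ be the family of sets of $r$ coordinates of $(x,u)$ that contain at least one decision coordinate.

Fix $I\in\mathcal I$ and a level $l\in\{0,\dots,\ell-1\}$. Partition $[0,1]^I$ into dyadic *boxes* with side $2^{-l}$ in the decision coordinates and side $1/M$ in the input coordinates. Attach to each box $C$, at every level, a vector $\beta_C\in\mathbb R^d$ supported on the decision coordinates in $I$. Define

$$F_{I,\beta}(x,u)=\sum_{C\ni(x,u)_I}\beta_C,\qquad\mathcal C_I=\{\beta:\|\beta_C\|_1\le2G\text{ for all }C\}.$$

The sum has exactly $\ell$ terms. The following lemma is proved in the Appendix.

**Lemma 2.** *Let $\varphi$ be convex in $x$, $G$-Lipschitz for $\|\cdot\|_\infty$, and a function of the coordinates in $I$. There is $\beta\in\mathcal C_I$ with $\|\beta\|^2\le16r^2G^2\ell M^{r-1}$ such that, for all $x,x',u$,*

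$$F_{I,\beta}(x,u)^\top(x-x')\ge\varphi(x,u)-\varphi(x',u)-\frac{3G}{2M}.$$

A table of subgradients on the finest grid would have squared norm of order $M^r$. Convexity saves one power of $M$, and this saving yields the optimal rate.

> **Algorithm 3.** For each $I\in\mathcal I$, run gradient ascent $\beta_{t,I}$ on $\mathcal C_I$ from $0$, with the linear scores $\beta\mapsto h_t(F_{I,\beta})$. Run exponential weights $\omega_t$ on $\mathcal I$, giving $I$ the score $h_t(F_{I,\beta_{t,I}})$. Run Algorithm 1 with $N=dn$ and
> $$F_t=W\sum_{I\in\mathcal I}\omega_t(I)F_{I,\beta_{t,I}}.$$

**Theorem 2.** *Algorithm 3 uses only the sets $X(u)$ and the numbers $r,G,W,\sigma$. For every program satisfying M2 and every $\rho>0$ with $K+\rho q\le W$,*

$$\mathbb E\big[P_\rho(\hat x_n(u),u)-P_\rho(\xi(u),u)\big]\le9WG(1+\sigma)\log_2(2n)\left(r^{3/2}n^{-\frac1{r+1}}+\sqrt{\frac{r\ln(d+m)}n}\right).$$

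*Under WS and R1 with $K+2\Lambda q\le W$, this bounds the expected gap $\Delta_1$. For fixed $r$, training and each prediction take time $O(d\,n^2(d+m)^r\log(2n))$.*

*Proof.* Every $F_{I,\beta}$ with $\beta\in\mathcal C_I$ has $\ell_1$ norm at most $2G\ell$. We may therefore take $B=2WG\ell$.

Write $h_t(F_{I,\beta})=\langle\gamma_t,\beta\rangle$. The block of $\gamma_t$ at $C$ is the $\nu_t$-mean of $\mathbf 1\{(x,u_t)_I\in C\}(x-y_t)$, restricted to the decision coordinates in $I$. Each point lies in $\ell$ boxes, so Jensen's inequality gives $\|\gamma_t\|^2\le\ell r(1+\|w_t\|_\infty)^2$.

Apply (1) with $A=4rG\sqrt{\ell M^{r-1}}$, and apply (2) with $Z=(d+m)^r$ and $H=2G\ell(1+\sigma)$. For every $I$ and every $\beta\in\mathcal C_I$ with $\|\beta\|\le A$, adding the two bounds gives

$$\mathbb E\sum_t\Big(h_t(F_{I,\beta})-\frac{h_t(F_t)}W\Big)\le R_0:=G\ell(1+\sigma)\sqrt n\Big(4r^{3/2}\sqrt{M^{r-1}}+2\sqrt{2r\ln(d+m)}\Big).\tag{6}$$

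Each $\varphi_i$ that depends on $x$ satisfies the hypotheses of Lemma 2 for some $I_i$. Let $\beta_i$ be the coefficients that the lemma provides. For the other $\varphi_i$, take $\beta_i=0$ and any $I_i$. The field $F^*=\sum_ic_iF_{I_i,\beta_i}$ then satisfies (4) with $\alpha=3WG/(2M)$.

Sum (6) with weights $c_i$, and give the remaining weight $W-\sum_ic_i$ to $\beta=0$. This yields $R=WR_0$. By Proposition 2, the error is at most

$$\frac{WR_0}n+\frac{2WG\ell}{\sqrt n}+\frac{3WG}{2M}.$$

The stated bound follows from $\sqrt{M^{r-1}/n}\le n^{-1/(r+1)}$, $1/M\le2n^{-1/(r+1)}$ and $\ell\le\log_2(2n)$.

Each $I$ has at most $2M^r\le2n$ boxes, and each of the $dn^2$ visited points meets $\ell$ of them. This gives the running time. ∎

For illustration, take a strongly convex program with $O(d)$ terms, constants $G,\Lambda,\mu$ of order one, and Gaussian noise of bounded variance in each coordinate. Proposition 3 shows that the mean squared error per decision variable is $n^{-1/(r+1)}$, up to factors polylogarithmic in $n$, $d$ and $m$. This holds even though each optimal decision may depend on all $m$ inputs.

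### 4.3. Kernel Algorithm

Under M3 even one term has too many parameters to enumerate. We instead replace the Lagrange multiplier of each constraint by a polynomial in its value.

**Theorem 3.** *Suppose M3, WS and R2 hold, with $\Lambda,q\ge1$. For every $\epsilon\in(0,1)$ there is an algorithm whose expected gap $\Delta_2$ is at most $\epsilon$, and whose sample size, training time and prediction time are at most*

$$\operatorname{poly}(d,p,1+\sigma)\cdot(2\Lambda q/\epsilon)^{O(\sqrt{\Lambda/\epsilon})}.$$

*Proof.* Put $\tau=\epsilon/(8\Lambda)$, $c=\epsilon/(4q)$ and $D=\lceil\ln(32\Lambda q/\epsilon)/(2\sqrt\tau)\rceil$. With $T_D$ the Chebyshev polynomial of degree $D$, define

$$\pi(t)=c\,T_D(1+2t)^2=\sum_{k=0}^{2D}a_kt^k.$$

This polynomial is nonnegative, and it is at most $c$ on $[-1,0]$. For $t\ge\tau$ we have $T_D(1+2t)\ge\frac12(1+2\sqrt\tau)^D\ge\frac12e^{D\sqrt\tau}$, so $\pi(t)\ge2\Lambda$. All roots of $\pi$ are negative, so $a_k\ge0$ and $\sum_ka_k=cT_D(3)^2\le c\,36^D$.

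Let $F^*=\nabla f+\sum_j\pi(g_j)\nabla g_j$ and $P=f+2v_2$. Convexity, $\pi\ge0$ and $g_j(\xi)\le0$ give

$$F^{*\top}(x-\xi)\ge f(x)-f(\xi)+\sum_j\pi(g_j(x))g_j(x).$$

Since $|g_j|\le1$, every summand is at least $-c$. If the largest $g_j$ is positive, then its summand is at least $2\Lambda(g_j-\tau)$. Hence (4) holds with $\alpha=2\Lambda\tau+qc=\epsilon/2$.

Next, define a linear map from $\mathbb R^d$ into a direct sum of tensor spaces by

$$\Phi(x,u)z=\big(\psi_j^{\otimes k}\otimes J_jz\big)_{0\le j\le q,\ 0\le k\le2D}.$$

Its norm is at most $\kappa=\sqrt{(q+1)(2D+1)}$. We have $F^*=\Phi^\top\beta^*$, where $\beta^*$ has block $\theta_0$ at $(0,0)$, block $a_k\theta_j^{\otimes(k+1)}$ at $(j,k)$ for $j\ge1$, and zeros elsewhere. Thus $\|\beta^*\|\le A:=2\cdot36^D$.

Run Algorithm 1 with $N=n$ and $F_t=\Phi^\top\beta_t$, where $\beta_t$ performs gradient ascent from $0$ on the ball of radius $A$. The gradients are $\gamma_t=\mathbb E_{x\sim\nu_t}\Phi(x,u_t)(x-y_t)$, and $\|\gamma_t\|\le\kappa\sqrt d(1+\|w_t\|_\infty)$. With $B=A\kappa$, inequality (1) and Proposition 2 bound the expected gap by

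$$\epsilon/2+A\kappa(2+\sigma)\sqrt{d/n}.$$

This is at most $\epsilon$ for $n=\lceil4A^2\kappa^2(2+\sigma)^2d/\epsilon^2\rceil$.

The tensors are never formed. Each $\beta_t$ is a linear combination of at most $n^2$ vectors $\Phi(x,u)z$, projection onto the ball is a rescaling, and

$$\langle\Phi z,\Phi'z'\rangle=\sum_j(J_jz)^\top(J_j'z')\sum_k(\psi_j^\top\psi_j')^k.$$

The running time is therefore polynomial in $n,d,p,q,D$. ∎

For fixed $\epsilon$ and $\Lambda$, the time is polynomial in the numbers of variables, parameters and constraints.

## 5. Optimality of the Algorithms

### 5.1. Statistical Lower Bounds

The rates in Theorems 1 and 2 cannot be improved beyond logarithms, even with unlimited computation. The proof is the classical one for regression (Stone 1982).

**Proposition 4.** *Under WS and R1, with $d=K=q=\Lambda=1$, $G=2$, $L=1$ and standard Gaussian noise, the minimax expected gap is $\Omega(n^{-1/2})$ over M1. For each fixed $r$ it is $\Omega(n^{-1/(r+1)})$ over M2.*

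*Proof.* Minimize $-x$ over $[0,1]$ subject to $x\le b(u)$, where $b(u)\in[1/4,3/4]$. Then $\Delta_1=|x-b(u)|$. The two constants $b=\frac12\pm\frac1{4\sqrt n}$ give data laws with Kullback–Leibler divergence $1/8$. This proves the bound for M1, and for M2 with $r=1$.

For $r\ge2$, let $u$ be uniform on $[0,1]^{r-1}$, and divide this cube into subcubes of side $1/M$, where $M=\lceil n^{1/(r+1)}\rceil$. On each subcube $C$ put $b=\frac12\pm\frac12\operatorname{dist}_\infty(u,\partial C)$, with an arbitrary sign. Flipping one sign changes $b$ by $\Omega(M^{-r})$ in $L^1$. The corresponding divergence is at most $nM^{-(r+1)}/8\le1/8$. Assouad's lemma (Tsybakov 2009, Section 2.7), applied to the $M^{r-1}$ signs, gives the lower bound $\Omega(1/M)$. ∎

### 5.2. Computational Lower Bounds

In *learning parity with noise*, one must recover $\zeta\in\{0,1\}^k$ from samples $(u,\chi)$. Here $u$ is uniform on $\{0,1\}^k$, and $\chi$ is $(-1)^{\zeta^\top u}$ with its sign flipped independently with probability $1/4$. The best known running time is $2^{O(k/\log k)}$ (Blum et al. 2003). We use the following hypothesis.

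**LPN.** For no $\gamma<1$ can $\zeta$ be recovered with probability $2/3$ in time $2^{O(k^\gamma)}$.

**Theorem 4.** *Consider M3 with WS, R2, $d=2$, $\Lambda=6$, a known $\frac12$-strongly convex quadratic objective, linear constraints, and independent standard Laplace noise. Assume LPN, and let $0<\gamma<1/2$. No algorithm with training and prediction time $\operatorname{poly}(p,q)\,2^{O(\epsilon^{-\gamma})}$ attains excess risk at most $\epsilon$ on all such instances. The same is true for the expected gap.*

*Proof.* Let $X(u)=[0,1]^2$, $a=x-(\frac12,\frac12)$ and $t=\zeta^\top u\in\{0,\dots,k\}$. Define

$$f=\tfrac14\big(a_1^2+(a_2-1)^2\big),\qquad g_j=\frac1{11}\Big(a_2-\frac{(-1)^ja_1}k-\frac{2(t-j)^2}{k^2}\Big),\quad j=0,\dots,k.$$

We first check M3. The function $f$ and its gradient are bounded by $1$, so $f$ can serve as its own feature. Each $g_j$ is the inner product of

$$\psi=\frac12\Big(a_1,\ a_2,\ 1,\ \frac u{\sqrt k},\ \frac{u\otimes u}k\Big)\quad\text{and}\quad\frac2{11}\Big(-\frac{(-1)^j}k,\ 1,\ -\frac{2j^2}{k^2},\ \frac{4j\zeta}{k^{3/2}},\ -\frac{2\,\zeta\otimes\zeta}k\Big).$$

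The first vector and its Jacobian have norm at most $1$. The second has norm at most $2\sqrt{26}/11<1$. Moreover, $q=k+1$ and $p=O(k^2)$.

The optimal solution is

$$a^*=\Big(\frac{(-1)^tk}{k^2+1},\ \frac1{k^2+1}\Big).$$

Indeed, $g_t(a^*)=0$, and $11g_j(a^*)\le2/(k^2+1)-2/k^2<0$ for $j\ne t$. Stationarity holds with the single nonzero multiplier $11k^2/(2k^2+2)<6$.

Next we convert parity samples into observations. Let $p_\pm$ be the standard Laplace densities centered at $\frac12\pm k/(k^2+1)$. Their ratio is at most $e<3$, so $\tilde p_\pm=(3p_\pm-p_\mp)/2$ are densities. They can be sampled by rejection from $p_\pm$. Given $(u,\chi)$, draw $y_1$ from $\tilde p_\chi$. Since $\frac34\tilde p_\pm+\frac14\tilde p_\mp=p_\pm$, the result is exactly $\xi_1(u)$ plus independent Laplace noise. The coordinate $\xi_2$ is a known constant, so $y_2$ can be generated directly.

Run the supposed algorithm with $\epsilon=1/(400k^2)$. Because $|a_1^*|\ge1/(2k)$, the sign of $\hat x_{n,1}(u)-\frac12$ differs from $(-1)^t$ with probability at most $1/100$. So with probability at least $9/10$ over training, this sign is correct on at least $9/10$ of all inputs.

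Compare the predicted signs at a uniform $u$ and at $u$ with bit $i$ flipped. This reveals $\zeta_i$ with probability at least $4/5$. Majority votes over $O(\log k)$ trials per bit then recover $\zeta$, with overall probability at least $2/3$. The total time is $2^{O(k^{2\gamma})}$, which contradicts LPN. The claim about the gap follows from Proposition 3(a). ∎

The hard instances have $q=O(\epsilon^{-1/2})$. On them, Theorem 3 and Proposition 3(a) give time $\exp(O(\epsilon^{-1/2}\log(1/\epsilon)))$. The exponent $1/2$ is therefore exact under LPN, both for the gap and for the squared risk.

**Remark 2.** Exponential dependence on $r$ in Theorem 2 is also to be expected. Take $b(u)=\frac12+\frac14\prod_{i\in I}(2u_i-1)$ in the program of Proposition 4, with $|I|=r-1$ and $u$ uniform on $\{0,1\}^m$. Reaching a small constant gap then learns a sparse parity with noise. The best known algorithms for that problem take time $m^{\Omega(r)}$ (Valiant 2015).

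## 6. Conclusion

Convex programs with unknown objectives and constraints can be learned from noisy decisions in polynomial time whenever each term has boundedly many parameters or variables, and the resulting rates are minimax optimal up to logarithms. Dense linear constraints admit an approximation scheme whose exponent is optimal under LPN.

The results have limits. All decision variables must be observed, and Remark 1 shows why. Optimality of the rates in Theorems 1 and 2 refers to the gap, and we do not claim it for the squared risk. Under misspecification we compare penalized objective values rather than least squares fits. We have not tested the algorithms numerically.

## Appendix: Omitted Proof

The norm bound in Lemma 2 is a discrete form of the fact that gradients of convex functions have bounded variation. Related estimates appear in Alberti and Ambrosio (1999) and Carlier et al. (2024). We give a direct proof.

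*Proof of Lemma 2.* Let $I$ contain $k\ge1$ decision coordinates, and regard $\varphi$ as a function on $[0,1]^k\times[0,1]^{r-k}$. Fix one of the $M^{r-k}$ input cells, with center $\bar u$. Define

$$\phi(z)=\min_{z'\in[0,1]^k}\big\{\varphi(z',\bar u)+G\|z-z'\|_\infty\big\},\qquad z\in\mathbb R^k.$$

This is a convex $G$-Lipschitz extension of $\varphi(\cdot,\bar u)$. Choose a subgradient $v(z)$ at every $z$, so that $\|v(z)\|_1\le G$.

For each box $C$ over this input cell, let $z_C$ be its center in the decision coordinates. Put $\beta_C=v(z_C)$ at level $0$. At the other levels put $\beta_C=v(z_C)-v(z_{C'})$, where $C'$ is the parent of $C$. Then $\|\beta_C\|_1\le2G$, so $\beta\in\mathcal C_I$.

We first prove the inequality. The sum defining $F_{I,\beta}(x,u)$ telescopes to $v(z_C)$, where $C$ is the finest box containing $(x,u)_I$. Let $z$ and $z'$ be the restrictions of $x$ and $x'$ to $I$. The center of $C$ is within $1/(2M)$ of $(x,u)_I$ in $\|\cdot\|_\infty$. Therefore

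$$v(z_C)^\top(z-z')\ge\phi(z_C)-\phi(z')-\frac G{2M}\ge\varphi(x,u)-\varphi(x',u)-\frac{3G}{2M}.$$

We now bound the norm. Consider a parent box with side $h$ and center $z$. Put $H=kh$ and

$$Q(z)=\sum_{i=1}^k\big[\phi(z+He_i)+\phi(z-He_i)-2\phi(z)\big].$$

The function $\Psi(a)=\phi(a)-\phi(z)-v(z)^\top(a-z)$ is convex and nonnegative. The $i$th bracket equals $\Psi(z+He_i)+\Psi(z-He_i)$, so $\Psi(z\pm He_i)\le Q(z)$. By convexity, $\Psi\le Q(z)$ on the $\ell_1$ ball of radius $H$ about $z$.

Each child $C$ has $\|z_C-z\|_1=H/4$, and $\beta_C$ is a subgradient of $\Psi$ at $z_C$. Hence

$$\pm\tfrac H2(\beta_C)_i\le\Psi\big(z_C\pm\tfrac H2e_i\big)-\Psi(z_C)\le Q(z),$$

which gives $\|\beta_C\|_\infty\le2Q(z)/H$.

Next, sum $Q(z)$ over all parent centers of this level. The $i$th bracket equals $\delta_i(z)-\delta_i(z-He_i)$, where $\delta_i(z)=\phi(z+He_i)-\phi(z)$ satisfies $|\delta_i|\le GH$. Along a line of centers in direction $e_i$, the shift $H$ is exactly $k$ grid steps. The sum along the line thus telescopes and is at most $2kGH$. There are $h^{1-k}$ lines in each of the $k$ directions, so

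$$\sum_zQ(z)\le2k^2GHh^{1-k}.$$

Each parent has $2^k$ children, and $h/2\ge1/M$. Summing over all these children gives

$$\sum_C\|\beta_C\|^2\le2G\sum_C\|\beta_C\|_\infty\le2G\cdot2^k\cdot4k^2Gh^{1-k}=16k^2G^2(h/2)^{1-k}\le16k^2G^2M^{k-1}.$$

Level $0$ contributes at most $G^2$. Summing over the $\ell$ levels and the $M^{r-k}$ input cells yields $\|\beta\|^2\le16r^2G^2\ell M^{r-1}$. ∎
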